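# A Sharp Limit on the Large-Scale Accuracy of the Navier-Stokes Alpha Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Navier-Stokes alpha model preserves long-time, large-scale statistics, for three-component flows in a periodic box that are independent of one coordinate. Under unidirectional forcing, the worst-case error has the exact order $\min\{1,(\alpha Re)^2\}$. The upper bound holds at every spectral resolution that represents the force. The model is therefore uniformly accurate if and only if $\alpha Re\to0$, and it already fails for values of $\alpha$ far below the Kolmogorov length. In a thin box this failure persists for an open set of fully three-dimensional initial data. We also treat a forcing under which the Navier-Stokes flow has a constant-flux cascade. At fixed $\alpha$ and high Reynolds number, no solution of the model in this class reproduces both the mean forced mode and the filtered energy.

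## I. Introduction

The alpha models of Holm, Marsden and Ratiu [1] transport a momentum $\mathbf v$ with the smoothed velocity $\mathbf u=(1-\alpha^2\Delta)^{-1}\mathbf v$. With viscosity added, they were proposed as a closure for turbulent channel and pipe flow [2]. Chen, Holm, Margolin and Zhang [3] simulated the viscous model in a periodic box, at one viscosity and three values of $\alpha$. They concluded that it retains the large-scale statistics of Navier-Stokes turbulence, even when the fine scales are left unresolved.

The later theory supports this conclusion when $\alpha\to0$ at fixed viscosity. Solutions converge along subsequences [4], as do trajectory attractors [5] and statistical solutions [6]. In two dimensions there are rates on finite time intervals [7], and on infinite intervals under a stability hypothesis [8]. These results do not say how small $\alpha$ must be, in terms of the Reynolds number $Re$, for long-time statistics to be correct.

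There are also warning signs. Graham *et al.* [9] observed excess energy below the scale $\alpha$ and a loss of accuracy at higher $Re$. Scott and Lien [10] found unphysical streamwise vortices in an anisotropic version of the model. Fabijonas and Holm [11] showed that the model alters the elliptic instability. In rheology, normal stresses are known to drive secondary flows [12] and cellular instabilities [13]. The mechanism used below is of this kind.

Our aim is to replace the numerical conclusion of [3] by theorems with explicit dependence on $Re$. We work mainly with flows independent of $z$, a class often used to study anomalous dissipation [14]. We obtain three results.

1. Under unidirectional forcing the worst-case long-time error is comparable to $\min\{1,(\alpha Re)^2\}$. The upper bound also covers under-resolved models (Theorem 1).
2. The threshold $\alpha\sim Re^{-1}$ remains relevant under three-dimensional perturbations (Theorem 2).
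3. At fixed $\alpha$, the model in this class cannot sustain a finite dissipation rate at bounded energy as $Re\to\infty$, although the Navier-Stokes equations do so at bounded filtered energy (Theorem 3).

We know of no earlier two-sided estimate of this kind for the model.

Section II reduces the equations and records their balance laws. Section III treats the mean flow, Section IV three-dimensional stability, and Section V the energy cascade. Section VI discusses the scope of the results.

## II. Alpha Model Equations for Flows Independent of One Coordinate

### A. The model and its truncations

The box is $[0,2\pi]^2\times[0,h]$, with $h=2\pi$ except in Theorem 2(b). All fields are periodic with mean zero, and forces and initial data are smooth. We write $(a,b)$ for the box average of $a\cdot b$, and $\|a\|^2=(a,a)$. Throughout,
$$0<\alpha\le1,\qquad 0<\nu\le1,\qquad Re=1/\nu,\qquad \beta=\alpha Re .$$
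The letters $C,c,\beta_0$ and the symbol $O(\cdot)$ refer to absolute constants, with $\beta_0\le1$ small.

With $P$ the Leray projection and a steady solenoidal force $\mathbf f$, the model is
$$\partial_t\mathbf v=P(\mathbf u\times\operatorname{curl}\mathbf v)+\nu\Delta\mathbf v+\mathbf f,\qquad \mathbf v=(1-\alpha^2\Delta)\mathbf u. \tag{1}$$
Its solutions are global, unique and bounded in time [4], in every Sobolev norm by the usual bootstrap. Setting $\alpha=0$ gives the Navier-Stokes equations. We compare $\mathbf v$ with the Navier-Stokes velocity, and hence $\mathbf u$ with its filtered version.

The *truncated model* keeps only the modes $|\mathbf k|\le K$ in (1). We assume that $K\ge5$ and that the force is supported on these modes.

### B. Reducing the equations

By uniqueness, $z$-independent data and forces give $z$-independent solutions. Write
$$\mathbf u=(\mathbf U,w),\quad \mathbf v=(\mathbf V,W),\quad \mathbf f=(\mathbf f_h,f_3),\quad \mathbf U=\nabla^\perp\psi=(-\psi_y,\psi_x).$$
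Let $Q=\operatorname{curl}\mathbf V=(1-\alpha^2\Delta)\Delta\psi$ and $\{a,b\}=a_xb_y-a_yb_x$. Up to a gradient, $\mathbf u\times\operatorname{curl}\mathbf v$ equals $-\mathbf u\cdot\nabla\mathbf v-v_j\nabla u_j$. Hence (1) becomes
$$\partial_tW+\{\psi,W\}=\nu\Delta W+f_3, \tag{2}$$
$$\partial_tQ+\{\psi,Q\}+\{W,w\}=\nu\Delta Q+\operatorname{curl}\mathbf f_h. \tag{3}$$
For $\alpha=0$ the term $\{W,w\}$ vanishes and $W$ is a passive scalar. For $\alpha>0$ the vertical velocity drives the horizontal flow.

In the truncated model the brackets are projected onto $|\mathbf k|\le K$. Every multiplier used below lies in that range, so the resulting identities are unchanged.

### C. Energetics

We use the identity $(\{a,b\},d)=(\{b,d\},a)$. Since $\{W,w\}=-\alpha^2\operatorname{curl}(\Delta w\,\nabla w)$, integration by parts gives, for any stream function $\xi$,
$$\mathcal T(\xi,w):=(\{W,w\},\xi)=-\alpha^2\big(\partial_iw\,\partial_jw,\ \partial_i(\nabla^\perp\xi)_j\big). \tag{4}$$
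Multiplying (3) by $-\psi$, and (2) by $-\Delta w=\alpha^{-2}(W-w)$ and by $W$, we find
$$\tfrac12\tfrac{d}{dt}(\mathbf U,\mathbf V)+\nu(\nabla\mathbf U,\nabla\mathbf V)=\mathcal T(\psi,w)+(\mathbf f_h,\mathbf U), \tag{5}$$
$$\tfrac12\tfrac{d}{dt}(\nabla w,\nabla W)+\nu(\Delta w,\Delta W)=\alpha^{-2}\mathcal T(\psi,w)-(f_3,\Delta w), \tag{6}$$
$$\tfrac12\tfrac{d}{dt}\|W\|^2+\nu\|\nabla W\|^2=(f_3,W). \tag{7}$$
The total energy $\frac12(\mathbf u,\mathbf v)$ has input $(\mathbf f,\mathbf u)$ and dissipation $\nu(\nabla\mathbf u,\nabla\mathbf v)$. Because $1+\alpha^2k^2\le2k^2$ for $k\ge1$, each component satisfies
$$\|v_i\|^2\le2(\nabla u_i,\nabla v_i). \tag{8}$$

### D. The Navier-Stokes reference flows

We shall take $\mathbf f_h=\nu\mathbf U_0$, with $\mathbf U_0=0$ or $\mathbf U_0=(0,\sin x)$. For $\alpha=0$, every $z$-independent solution then satisfies $\mathbf U\to\mathbf U_0$. This follows from the energy balance in the first case, and is the theorem of Iudovich and Marchioro [15] in the second.

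Let $\theta$ be the unique mean-zero solution of
$$\mathbf U_0\cdot\nabla\theta=\nu\Delta\theta+f_3. \tag{9}$$
Then $\frac{d}{dt}\|W-\theta\|\le-\nu\|W-\theta\|+\|\mathbf U-\mathbf U_0\|\,\|\nabla\theta\|_\infty$. Thus $(\mathbf U_0,\theta)$ attracts every $z$-independent Navier-Stokes solution, at every Reynolds number.

## III. Long-Time Averages, Related Definitions and Mean Flows

We write $\langle a\rangle$ for a limit of $\tau^{-1}\int_0^\tau a\,dt$ along a sequence $\tau\to\infty$. Passing to a subsequence makes all the averages used below exist. The results hold for every such choice.

In this section the force is
$$\mathbf f=\nu F(x,y)\,\mathbf e_z,\qquad \|F\|_\infty\le6 .$$
The Navier-Stokes flow converges to $\theta\mathbf e_z$, where $\theta=(-\Delta)^{-1}F$. An *admissible solution* is any $z$-independent solution of the full model, or the solution of a truncated model started from rest.

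**Theorem 1.**

(a) *Every admissible solution satisfies*
$$\big\langle\|\mathbf v-\theta\mathbf e_z\|^2\big\rangle^{1/2}\le C\min\{1,\beta^2\}.$$

(b) *Let $F=\cos x+4\cos2y$, so that $\theta=\cos x+\cos 2y$. If $\beta\le\beta_0$, then for every admissible solution the mean amplitude of $\cos x$ in $W$ is*
$$2\langle(W,\cos x)\rangle=1-\tfrac{6}{25}\beta^2+O(\beta^4).$$

(c) *For all $\alpha$ and $\nu$ there is a force $F$ with wavenumbers below $5$, and a steady solution of the full and truncated models, such that one Fourier amplitude of $W-\theta$ is at least $\min\{1,\beta^2\}/2000$. For $\beta\ge1$ this solution has $\|\mathbf v\|\le C\beta^{-1/3}$, whereas $\|\theta\|\ge c$.*

For the full model, the supremum of the error in (a), over forces and solutions, is therefore comparable to $\min\{1,(\alpha Re)^2\}$.

The reference flow in (b) has dissipation rate $\epsilon=5\nu/2$, so its Kolmogorov length is $\eta=(\nu^3/\epsilon)^{1/4}\sim Re^{-1/2}$. Fix a small $\beta$ and let $Re\to\infty$. Then $\alpha/\eta\to0$, yet every admissible solution keeps a fixed error in the largest scale of the box.

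### A. A bound on the energy transfer

Set
$$G=\alpha^{-2}(\mathbf U,\mathbf V)+(\nabla w,\nabla W),\qquad H=\alpha^{-2}(\nabla\mathbf U,\nabla\mathbf V)+(\Delta w,\Delta W)\ge G .$$
Equations (5) and (6) give
$$\tfrac12\dot G+\nu H=2\alpha^{-2}\mathcal T(\psi,w)-\nu(F,\Delta w). \tag{10}$$
The Gagliardo-Nirenberg and Ladyzhenskaya inequalities give $\|\nabla w\|_4^2\le Cm\|\Delta w\|$, where $m=\min\{\|w\|_\infty,\|\nabla w\|\}$. By (4),
$$|\mathcal T(\psi,w)|\le C\alpha^2m\|\Delta w\|\,\|\nabla\mathbf U\|\le C\alpha^3mH. \tag{11}$$

**Lemma.** *For the full model, $\|w\|_\infty\le C$ for all large $t$. For a truncated model started from rest with $\beta\le\beta_0$, $\|\nabla w\|\le8$ for all $t$.*

*Proof.* Let $S(t,s)$ be the solution operator of the unforced Eq. (2), with $\psi$ regarded as given. It does not increase the $L^\infty$ norm, and on mean-zero functions its $L^2$ norm is at most $e^{-\nu(t-s)}$. By Nash's estimate [16], its norm from $L^2$ to $L^\infty$ at $\nu(t-s)=1$ is bounded independently of the divergence-free drift. Hence
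$$\|S(t,s)a\|_\infty\le Ce^{-\nu(t-s)}\|a\|_\infty$$
for mean-zero $a$. Duhamel's formula gives $\limsup\|W\|_\infty\le C$. The kernel of $(1-\alpha^2\Delta)^{-1}$ is positive with unit mass, so $\|w\|_\infty\le\|W\|_\infty$.

For the truncated model, use $m\le G^{1/2}$ in (10) and (11). If $\beta_0$ is small, then as long as $G\le81$,
$$\tfrac12\dot G\le-\tfrac34\nu H+6\nu H^{1/2}.$$
The right side is negative when $G>64$, because $H\ge G$. Since $G(0)=0$, we have $G\le64$ for all time. ∎

### B. The upper bound

The total energy balance gives $\langle(\nabla\mathbf u,\nabla\mathbf v)\rangle=\langle(F,w)\rangle$. With (8) this yields $\langle\|\mathbf v\|^2\rangle\le C$, which proves (a) for $\beta>\beta_0$.

Now let $\beta\le\beta_0$. By (11) and the Lemma, the first term on the right of (10) is eventually at most $\nu H/2$. Averaging gives $\langle H\rangle\le C$. Put
$$X^2=\langle(\nabla\mathbf U,\nabla\mathbf V)\rangle,\qquad W'=W-\theta,\qquad \delta^2=\langle\|\nabla W'\|^2\rangle .$$
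Averaging (5) and using the first inequality in (11), we get $\nu X^2\le C\alpha^2\langle H\rangle^{1/2}X$. Next, $W'$ satisfies
$$\partial_tW'+\{\psi,W'\}+\{\psi,\theta\}=\nu\Delta W'. \tag{12}$$
Multiplying by $W'$ gives $\nu\delta^2=\langle(\theta\mathbf U,\nabla W')\rangle\le CX\delta$. Therefore
$$X\le C\nu\beta^2,\qquad \delta\le C\beta^2. \tag{13}$$
Together with (8), this proves (a).

### C. The leading error for a fixed force

Define
$$\sigma=\cos x+\cos2y,\qquad \phi=\sin x\sin2y,\qquad \rho=(1+\alpha^2)(1+4\alpha^2)(1+5\alpha^2),$$
and let $\sigma_\alpha=(1-\alpha^2\Delta)^{-1}\sigma$. Since $\{\cos x,\cos2y\}=2\phi$,
$$\{\sigma,\sigma_\alpha\}=-\frac{6\alpha^2}{(1+\alpha^2)(1+4\alpha^2)}\,\phi. \tag{14}$$

In part (b) we have $\theta=\sigma$. Multiply (3) by $\phi$ and average:
$$25\nu(1+5\alpha^2)\langle(\psi,\phi)\rangle=\langle(\{\psi,Q\},\phi)\rangle+\langle\mathcal T(\phi,w)\rangle .$$
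One integration by parts bounds $|(\{\psi,Q\},\phi)|=|(Q,\mathbf U\cdot\nabla\phi)|$ by $C\|\mathbf V\|\,\|\nabla\mathbf U\|$. By (8) and (13), its average is $O(\nu^2\beta^4)$.

By (4), replacing $w$ with $\sigma_\alpha$ changes the last average by $O(\alpha^2(\delta+\delta^2))=O(\nu^2\beta^4)$. Using (14), $\|\phi\|^2=1/4$ and $\alpha\le\beta$, we obtain
$$\langle(\psi,\phi)\rangle=-\tfrac{3}{50}\nu\beta^2+O(\nu\beta^4).$$

Now multiply (12) by $\cos x$. We have $(\{\psi,\sigma\},\cos x)=-2(\psi,\phi)$, and the quadratic term averages to $O(X\delta)$. Hence
$$\nu\langle(W',\cos x)\rangle=2\langle(\psi,\phi)\rangle+O(\nu\beta^4)=-\tfrac{3}{25}\nu\beta^2+O(\nu\beta^4).$$
This proves (b).

### D. Exact steady solutions

For any $\alpha$ and $\nu$, set
$$s=\min\{1,\beta^{-2/3}\},\qquad \gamma=-\frac{6\beta^2s^2}{25\rho},\qquad W_*=s\sigma,\qquad \psi_*=\nu\gamma\phi. \tag{15}$$
Since $\phi$ is an eigenfunction of $\Delta$, we have $\{\psi_*,Q_*\}=0$. By (14),
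$$\nu\Delta Q_*=25\nu^2(1+5\alpha^2)\gamma\phi=\{W_*,w_*\}.$$
Thus (3) holds with no horizontal force. Equation (2) holds with
$$F=s(\cos x+4\cos2y)+\gamma s\,(\cos2y-\cos x-\cos2x\cos2y+\cos x\cos4y), \tag{16}$$
where the last parenthesis is $\{\phi,\sigma\}$. We have $|\gamma|s=6\min\{1,\beta^2\}/(25\rho)$, so $\|F\|_\infty\le6$.

The mode $\cos2x\cos2y$ is absent from $W_*$. Its amplitude in $\theta=(-\Delta)^{-1}F$ is $|\gamma|s/8$, which is at least $\min\{1,\beta^2\}/2000$ because $\rho\le60$.

Finally, for $\beta\ge1$ we have $\|W_*\|=\beta^{-2/3}$ and $\|\mathbf V_*\|\le C\nu\beta^{2/3}=C\alpha\beta^{-1/3}$. This proves (c). ∎

## IV. Secondary Vortices and Three-Dimensional Stability

The errors above are caused by vortices aligned with the mean flow. We next show that they matter when $z$-dependent perturbations are allowed. This section concerns the untruncated model.

The Kolmogorov flow $\mathbf v=\cos x\,\mathbf e_z$ is a steady solution of (1) for $\mathbf f=\nu\cos x\,\mathbf e_z$. As a Navier-Stokes flow in the cube, it is linearly stable to all mean-zero three-dimensional perturbations at every Reynolds number [17]. In part (a) below we allow any filter $\mathbf u=g(-\Delta)\mathbf v$ with $g$ positive and nonincreasing.

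**Theorem 2.**

(a) *In the cube, the linearization of the model about the Kolmogorov flow has a real positive eigenvalue if, for some integer $n\ge1$,*
$$g(n^2)\,[g(1)-g(n^2+1)]>2\nu^2n^2(n^2+1). \tag{17}$$
*For the Helmholtz filter this holds whenever $\alpha Re\ge7$. For any filter that is not constant on $[1,\infty)$, it holds at all large $Re$.*

(b) *Let $\beta\le\beta_0$ and $h\le c\,Re^{-1/2}$, and take the force (16). There is an $H^2$-open set of three-dimensional initial data $\mathbf v(0)$, containing all smooth $z$-independent data, with the following property. The Navier-Stokes solution converges to $\theta\mathbf e_z$, while the solution of the model converges to the state (15).*

In (b) we may take $\alpha=\beta_0/Re$ and $h=c\,Re^{-1/2}$. The filter width is then negligible compared with every side of the box, but the error stays bounded away from zero.

*Proof of (a).* Equations (2) and (3) remain valid with $w=gW$ and $Q=g^{-1}\Delta\psi$. Let $Ja=\{a,\cos x\}$, which is antisymmetric. Let $M=g(1)-g(-\Delta)$, which is bounded and nonnegative on mean-zero functions. A $z$-independent eigenmode satisfies
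$$(\lambda-\nu\Delta)W=-J\psi,\qquad (\lambda-\nu\Delta)Q=-JMW .$$
Eliminating $W$ gives $A_\lambda\psi=B_\lambda\psi$, where
$$A_\lambda=(\lambda-\nu\Delta)(-\Delta)g^{-1},\qquad B_\lambda=J^*M(\lambda-\nu\Delta)^{-1}J .$$

For $\lambda\ge0$ the operator $B_\lambda$ is nonnegative and uniformly bounded. Hence $A_\lambda^{-1/2}B_\lambda A_\lambda^{-1/2}$ is compact, self-adjoint and norm-continuous in $\lambda$. Its largest eigenvalue $\mu(\lambda)$ tends to zero as $\lambda\to\infty$. The test function $\psi=\sin ny$ has $J\psi=n\sin x\cos ny$, so
$$\mu(0)\ge\frac{g(n^2)\,[g(1)-g(n^2+1)]}{2\nu^2n^2(n^2+1)} .$$
Under (17), it follows that $\mu(\lambda)=1$ for some $\lambda>0$. For the Helmholtz filter and $n=1$, condition (17) reads $\beta^2>4(1+\alpha^2)^2(1+2\alpha^2)$. The right side is at most $48$. ∎

*Proof of (b).* First take a $z$-independent solution of the model. Denote its difference from (15) by a tilde, and form $\tilde G$ and $\tilde H$ as before. Multiply the difference of Eq. (3) by $-\alpha^{-2}\tilde\psi$ and that of Eq. (2) by $-\Delta\tilde w$.

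Here $s=1$, so the Fourier coefficients of $W_*$ are $O(1)$ and those of $\psi_*$ are $O(\nu\beta^2)$. By (4), (8) and (11), the nonvanishing bracket terms obey
$$2\alpha^{-2}|\mathcal T(\tilde\psi,\tilde w)|\le C\alpha\|\tilde w\|_\infty\tilde H,$$
$$\alpha^{-2}|\mathcal T(\psi_*,\tilde w)|+\alpha^{-2}|(\{\psi_*,\tilde Q\},\tilde\psi)|\le C\nu\beta^2\tilde H,$$
$$|(\{\tilde\psi,W_*\},\Delta\tilde w)|+\alpha^{-2}|(\{W_*,\tilde w\}+\{\tilde W,w_*\},\tilde\psi)|\le C\alpha\tilde H .$$
The last term is estimated with the polarized form of (4).

By the Lemma, $\frac{d}{dt}\tilde G+\nu\tilde H\le0$ for large $t$ if $\beta_0$ is small. So the solution converges to (15), and it does so in $H^2$ because higher norms are bounded. The same estimate without the cubic term shows that all $z$-independent eigenmodes decay.

The linearization commutes with translations in $z$. For a perturbation with zero $z$-average it gives
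$$\tfrac12\tfrac{d}{dt}(\tilde{\mathbf u},\tilde{\mathbf v})+\nu(\nabla\tilde{\mathbf u},\nabla\tilde{\mathbf v})=(\tilde{\mathbf v},\ \mathbf u_*\cdot\nabla\tilde{\mathbf u}-\tilde{\mathbf u}\cdot\nabla\mathbf u_*)\le C(\tilde{\mathbf u},\tilde{\mathbf v}).$$
The inequality follows on writing $\tilde{\mathbf v}=\tilde{\mathbf u}-\alpha^2\Delta\tilde{\mathbf u}$ and integrating by parts, since $\mathbf u_*$ is solenoidal and bounded in $C^2$. The viscous term is at least $\nu(2\pi/h)^2(\tilde{\mathbf u},\tilde{\mathbf v})$. These modes therefore decay when $h\le c\nu^{1/2}$.

The same calculation applies to the Navier-Stokes flow $\theta\mathbf e_z$. Its $z$-independent linearization is triangular with diagonal $\nu\Delta$, so it is also stable.

Both linearizations are sectorial with compact resolvent, and both nonlinearities are smooth maps from $H^2$ to $H^1$. By the principle of linearized stability [18, Theorem 5.1.1], both steady states are asymptotically stable in $H^2$. Their basins of attraction are therefore open. Each basin contains all smooth $z$-independent data, by the argument above and Section II D. Their intersection is the required set. ∎

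## V. Energy Cascade and Dissipation

A subgrid model is meant to be used at fixed $\alpha$ as $Re\to\infty$. For this regime we consider the mean dissipation rate and a velocity scale built from the energy used in [3]:
$$\epsilon=\nu\langle(\nabla\mathbf u,\nabla\mathbf v)\rangle=\langle(\mathbf f,\mathbf u)\rangle,\qquad \mathcal U=\big\langle(\mathbf u,\mathbf v)^{3/2}\big\rangle^{1/3}.$$
For a Navier-Stokes velocity $\mathbf v$, we evaluate $\mathcal U$ with the same filter, $\mathbf u=(1-\alpha^2\Delta)^{-1}\mathbf v$.

**Theorem 3.**

(a) *Let $\mathbf f$ be independent of $z$, with $\|\nabla\mathbf f\|\le1$. Every $z$-independent solution of the full or truncated model satisfies*
$$\epsilon\le C\alpha^{-5/4}Re^{-1/8}(1+\mathcal U)^{17/8}. \tag{18}$$

(b) *Let $\mathbf f=(0,\nu\sin x,\cos y)$, and let $a=2\langle(W,\cos y)\rangle$ be the mean amplitude of the forced vertical mode. Every $z$-independent Navier-Stokes solution has*
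$$a=1+O(Re^{-1/3}),\qquad \mathcal U\le C\alpha^{-1/2}.$$
*Its mean energy flux through $|k_x|=n$ is $\frac12+O(Re^{-1/3}+n^3/Re)$ for $n\ge1$.*

(c) *For the same force, every $z$-independent solution of the full or truncated model satisfies*
$$a\le\tfrac12\qquad\text{or}\qquad 1+\mathcal U\ge c\,(\alpha^{10}Re)^{1/17}.$$

So at fixed $\alpha$ and large $Re$, the model either loses about half of the forced mode or more, or overestimates the filtered energy by an unbounded factor.

### A. Dissipation in the model

We control the dissipation through an enstrophy balance, as Alexakis and Doering did for planar flow [19]. The additional difficulty is the source $\{W,w\}$ in (3).

By (7) and the Cauchy-Schwarz inequality in Fourier space,
$$\nu\langle\|\nabla W\|^2\rangle=\langle(f_3,W)\rangle\le C\,\mathcal U. \tag{19}$$
Likewise $(\nabla w,\nabla W)\le\alpha^{-1}(w,W)^{1/2}\|\nabla W\|$. The vertical part of the dissipation therefore satisfies
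$$\nu\langle(\nabla w,\nabla W)\rangle\le C\alpha^{-1}\nu^{1/2}\mathcal U^{3/2}. \tag{20}$$

Agmon's inequality in two dimensions gives
$$\|\nabla w\|_\infty\le C\|\nabla w\|^{1/2}\|\nabla\Delta w\|^{1/2}\le C\alpha^{-3/2}(w,W)^{1/4}\|\nabla W\|^{1/2}.$$
Set $R=\|\{W,w\}\|+\|\operatorname{curl}\mathbf f_h\|$. Hölder's inequality and (19) yield
$$\langle R\rangle\le C\alpha^{-3/2}\nu^{-3/4}(1+\mathcal U)^{5/4}. \tag{21}$$

Equation (3) gives $\frac12\frac{d}{dt}\|Q\|^2+\nu\|\nabla Q\|^2\le R\|Q\|$. Divide by $(\|Q\|^2+\kappa^2)^{1/2}$, integrate in time, and let $\kappa\to0$. With quotients taken to be zero when $Q=0$, this gives
$$\nu\int_0^\tau\frac{\|\nabla Q\|^2}{\|Q\|}\,dt\le\|Q(0)\|+\int_0^\tau R\,dt. \tag{22}$$

Now let $m_j=\sum_{\mathbf k}|\mathbf k|^{2j}|\mathbf V_{\mathbf k}|^2/(1+\alpha^2|\mathbf k|^2)$. Then
$$m_0=(\mathbf U,\mathbf V),\quad m_1=(\nabla\mathbf U,\nabla\mathbf V),\quad \|Q\|^2=m_1+\alpha^2m_2,\quad \|\nabla Q\|^2=m_2+\alpha^2m_3 .$$
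The ratios $m_{j+1}/m_j$ are nondecreasing in $j$. Hence $\|\nabla Q\|^2\ge(m_1/m_0)\|Q\|^2$ and $\|Q\|\ge\alpha m_1m_0^{-1/2}$, so that
$$\|\nabla Q\|^2/\|Q\|\ge\alpha\,m_1^2\,m_0^{-3/2}.$$
By (22) and the Cauchy-Schwarz inequality in time,
$$\nu\langle m_1\rangle\le\big(\nu\langle R\rangle/\alpha\big)^{1/2}\,\mathcal U^{3/2}.$$
Inserting (21) and adding (20) proves (18).

For the force in (b), we have $a=2(1+\alpha^2)\langle(w,\cos y)\rangle\le4(\epsilon+\nu\,\mathcal U)$. If $a>1/2$, then (18) gives the second alternative in (c).

### B. The Navier-Stokes cascade

By Section II D, it suffices to study the steady state $(0,\sin x,\theta)$. We use a three-term recurrence of the type introduced by Meshalkin and Sinai [20]. Write $\theta=\operatorname{Re}\sum_n\Theta_ne^{i(nx+y)}$, where $\operatorname{Re}$ here denotes the real part. Equation (9) becomes
$$\tfrac12(\Theta_{n-1}-\Theta_{n+1})+\nu(1+n^2)\Theta_n=\delta_{n0}.$$
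The smooth solution is unique, so $\Theta_n$ is real and $\Theta_{-n}=(-1)^n\Theta_n$. With $t_n=\Theta_{-n}$ and $d_n=2\nu(1+n^2)$,
$$t_1+\nu t_0=1,\qquad t_{n-1}-t_{n+1}=d_nt_n\quad(n\ge1). \tag{23}$$

Multiplying by $t_n$ and summing gives
$$\pi_n:=t_nt_{n+1}=\sum_{j>n}d_jt_j^2 .$$
This is positive, since otherwise (23) would force every $t_j$ to vanish, contrary to its first equation. Thus all the $t_n$ have the same sign, and (23) gives $0<t_n\le\max\{t_0,t_1\}$.

Next multiply the recurrence by $(-1)^{n-1}(t_{n-1}+t_{n+1})$ and sum over $n\ge1$:
$$t_0^2-t_1^2=d_1\pi_0+2\nu\sum_{n\ge1}(-1)^n(2n+1)\pi_n .$$
Split the sum at $N=\lceil\nu^{-1/3}\rceil$. For $n\le N$ use $\pi_n\le\pi_0$. For $n>N$ use $2\pi_n\le t_n^2+t_{n+1}^2$ and $\sum_{j\ge1}d_jt_j^2=\pi_0$. This gives
$$|t_0^2-t_1^2|\le C(\nu N^2+N^{-1})\pi_0\le C\nu^{1/3}t_0t_1 .$$
With (23), we conclude that $t_0$ and $t_1$ both equal $1+O(\nu^{1/3})$. In particular $a=t_0=1+O(\nu^{1/3})$ and $|\Theta_n|\le C$. It follows that
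$$\mathcal U^2\le\tfrac12+C\sum_n(1+\alpha^2n^2)^{-1}\le C/\alpha .$$

Finally, the flux through $|k_x|=n$ equals the dissipation in the modes $|k_x|>n$. This is
$$\tfrac12\pi_n=\tfrac12\Big(\pi_0-\sum_{j=1}^nd_jt_j^2\Big)=\tfrac12+O(\nu^{1/3}+\nu n^3),$$
which proves (b). ∎

## VI. Concluding Remarks

For unidirectionally forced flows independent of $z$, the large-scale accuracy reported in [3] is now a theorem with a sharp range of validity. It holds uniformly over the forces considered, and at any resolution, when $\alpha Re\ll1$. This condition cannot be weakened. In particular, taking $\alpha$ much smaller than the Kolmogorov length is not sufficient.

All the errors trace back to the term $\{W,w\}$ in (3), which the model needs in order to satisfy Kelvin's circulation theorem. It drives spurious secondary vortices. Theorem 2(a) shows that no other positive, nonincreasing filter removes the associated instability at high Reynolds number. Theorem 3 shows that the model also fails for a flow with a constant-flux cascade, however well it is resolved.

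The results have limits. The force in Theorem 1(c) depends on $\alpha$ and $\nu$, within a bounded set of trigonometric polynomials, and we do not claim that the state (15) is stable for large $\beta$. The exponents in Theorem 3 are not claimed to be optimal. Our flows are not isotropic turbulence, so the theorems do not contradict the measurements in [3]. They show that any general justification of the model must use properties of the turbulent flow beyond the ratio of $\alpha$ to its length scales.
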